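# The critical line for one-scale ε-regularity of the Navier–Stokes equations without pressure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kwon proved that a dissipative solution of the three-dimensional Navier–Stokes equations is regular if its velocity is small in $L^r_tL^m_x$ at one scale, where $r,m>2$ and $2/r+3/m<2$. We remove the restriction $r,m>2$ and reach the line $2/r+3/m=2$: smallness in $L^1_tL^\infty_x$, or in $L^{r,1}_tL^{m,\infty}_x$ with $1<r<\infty$, bounds all spatial derivatives of the vorticity. We also show that such an estimate is false whenever $2/r+3/m>2$.

## 1. Introduction

Let $Q_R=(-R^2,0)\times B_R\subset\mathbb R\times\mathbb R^3$. We consider
$$\partial_tu+u\cdot\nabla u+\nabla p=\Delta u,\qquad \operatorname{div}u=0,\qquad \omega=\operatorname{curl}u .$$
We work with dissipative solutions [DR, CLM], whose pressure is only a distribution. They include all suitable weak solutions and coincide with Wolf's local suitable weak solutions [K].

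### Previous results

One-scale criteria go back to Scheffer and to Caffarelli, Kohn and Nirenberg [CKN]. The best results I know in mixed norms are the following.

* He, Wang and Zhou [HWZ] proved regularity when $\|u\|_{L^r_tL^m_x}+\|p\|_{L^1}$ is small and $2/r+3/m<2$. They state the case $2/r+3/m=2$ as an open problem.
* With no assumption on the pressure, Wolf [W] treated $L^3$, Chae and Wolf [CW] treated $L^\infty_tL^m_x$ with $m>3/2$, and Wang, Wu and Zhou [WWZ] treated $L^m$ with $m>5/2$.
* Kwon [K] treated $2/r+3/m<2$ with $r,m>2$. The conclusion is $u=v+h$, with $h$ harmonic in $x$ and $\|v\|_{C^\alpha_{\rm par}(Q_{1/2})}\le C$ for some $\alpha<1/2-1/r$.
* Li, Wang and Zhou [LWZ] extended the pressure-free criterion to $2/r+3/m<2$ with $r\ge2$. They ask whether it holds for all $r,m\ge1$ with $2/r+3/m\le2$, and remark that the restriction $r\ge2$ seems to be sharp.

The criterion of Gustafson, Kang and Tsai [GKT] includes the line $2/r+3/m=2$, but requires smallness at all small scales.

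### New results

We write $L^{p,q}$ for Lorentz spaces.

**Theorem 1.** Let $r,m\in[1,\infty]$ with $2/r+3/m\le2$. There are $\varepsilon>0$ and $C_0,C_1,\dots$, depending only on $r,m$, with the following property. Let $u$ be a dissipative solution in $Q_2$ satisfying one of these conditions, with all norms taken over $Q_2$:

* **(a)** $(r,m)=(1,\infty)$ and $N:=\|u\|_{L^1_tL^\infty_x}\le\varepsilon$;
* **(b)** $\frac2r+\frac3m=2$, $1<r<\infty$, and $N:=\|u\|_{L^{r,1}_tL^{m,\infty}_x}\le\varepsilon$;
* **(c)** $\frac2r+\frac3m=2$, $1<r\le\infty$, and $N:=\|u\|_{L^r_tL^m_x}\le\varepsilon\,[\log(2+\|u\|_{L^3})]^{-(1-1/r)}$;
* **(d)** $\frac2r+\frac3m<2$ and $N:=\|u\|_{L^r_tL^m_x}\le\varepsilon$.

Then
$$\|\nabla^k\omega\|_{L^\infty(Q_{3/2})}\le C_kN\qquad\text{for all }k\ge0.\tag{1.1}$$
Moreover, $u=v+h$ in $Q_1$ with $h$ harmonic in $x$, and for a.e. $t$ the following hold on $B_1$:
$$|\nabla^kh|\le C_k\|u(t)\|_{L^1(B_2)},\quad |\nabla^kv|\le C_kN,\quad |\partial_t\nabla^kv|\le C_kN\big(1+\|u(t)\|_{L^1(B_2)}\big).\tag{1.2}$$
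In particular, if $r>1$ then $\|v\|_{C^\alpha_{\rm par}(Q_1)}\le CN$ with $\alpha=\min(1,2-2/r)$.

Case (d) contains the criteria of [HWZ, W, CW, WWZ, K, LWZ] listed above, and shows that $r\ge2$ is not needed. Cases (a)–(c) appear to be new even under an additional smallness assumption on $\|p\|_{L^1}$.

**Theorem 2.** There are suitable weak solutions $(u_n,p_n)$ in $Q_2$, with $u_n$ Lipschitz on $\overline{Q_2}$ and $p_n$ bounded, such that
$$\|u_n\|_{L^r_tL^m_x(Q_2)}+\|p_n\|_{L^1(Q_2)}\to0\quad\text{for all }r,m\in[1,\infty]\text{ with }\tfrac2r+\tfrac3m>2,$$
while $|u_n(0,0)|\to\infty$ and $\|\omega_n\|_{L^\infty(Q_{1/2})}\to\infty$. Also $\|u_n-h_n\|_{L^\infty(Q_{1/2})}\to\infty$ for every choice of spatially harmonic $h_n$.

Thus $2$ is the exact threshold for Kwon's theorem.

Two things are not proved here. For $r>1$ I do not know whether the logarithm in (c) can be removed. Also, Theorem 2 disproves the uniform estimate, but does not produce a singular solution.

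### Method

The main tool is a local energy inequality for an $H^{-1}$ norm of the cut-off vorticity (Lemma 4). It contains no pressure and no term quadratic in the harmonic part of $u$. Its cubic term carries exactly one inverse power of the cut-off width, which is what allows us to reach the critical line.

Several ingredients are borrowed. Cutting off the vorticity to remove the pressure is used in [CLM, VY, K]. Balls shrinking at a speed proportional to $\|u(t)\|_\infty$ are used by Tao [T]. Section 5 uses Lin's compactness method [Li] and moving frames as in Vasseur [V]. Section 6 uses the classical formula for the centroid of a vortex ring [La].

## 2. Preliminaries

Let $u^\lambda$ denote spatial mollification with a fixed nonnegative radial kernel, scaled to have support in $B_\lambda$. Put $\tau^\lambda=(u\otimes u)^\lambda-u^\lambda\otimes u^\lambda$.

We use only the following properties of a dissipative solution. It is divergence free, belongs to $L^\infty_tL^2_x\cap L^2_tH^1_x$, and satisfies
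$$\partial_t\omega-\Delta\omega=-\operatorname{curl}\operatorname{div}(u\otimes u),\tag{2.1}$$
$$\limsup_{\lambda\to0}\iint\xi\,\tau^\lambda:\nabla u^\lambda\le0\qquad\text{for all }0\le\xi\in C_c^\infty.\tag{2.2}$$

Condition (2.2) is the local energy inequality in Duchon–Robert form. To see this, multiply the mollified equation by the mollified velocity and use
$$u^\lambda\cdot\operatorname{div}(u\otimes u)^\lambda=\operatorname{div}\big(\tfrac12|u^\lambda|^2u^\lambda+\tau^\lambda u^\lambda\big)-\tau^\lambda:\nabla u^\lambda .$$
Since $\tau^\lambda\to0$ in $L^{3/2}_{\rm loc}$, this gives
$$(\partial_t-\Delta)\tfrac{|u|^2}2+|\nabla u|^2+\operatorname{div}\big(\tfrac{|u|^2}2u\big)+\langle\operatorname{div}(pu)\rangle=\lim_{\lambda\to0}\tau^\lambda:\nabla u^\lambda .$$
Here $\langle\operatorname{div}(pu)\rangle$ is defined by mollification as in [K, Definition 1.1], and that definition requires the left side to be nonpositive.

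These properties are preserved by the Navier–Stokes scaling. They are also preserved by $u\mapsto u(t,x+X(t))-\dot X(t)$ for smooth $X$, because adding a constant to $u$ does not change $\tau^\lambda$.

Let $P_R$ be the orthogonal projection of $L^2(B_R)$ onto the orthogonal complement of the gradients. We give $H^1_0(B_R)$ the norm $\|\nabla\cdot\|_2$ and call its dual $H^{-1}(B_R)$.

**Lemma 3.** Let $u\in H^1(B_R)$ be divergence free and let $v=P_Ru$, so that $u-v=\nabla\phi$ is harmonic. The following hold, with norms over $B_R$ and constants independent of $R$.

1. $P_R$ is bounded on $L^p$ and on $L^{p,\infty}$ for $1<p<\infty$.
2. $\|v\|_6\le C\|\omega\|_2$.
3. $\|v\|_2\le C\|\omega\|_{H^{-1}}$.
4. $\|P_\rho u\|_{L^2(B_\rho)}$ is nondecreasing in $\rho\le R$.
5. $\|v\|_3^3\le C\|u\|_\infty\|v\|_2^2$.

*Proof.* By scaling, take $R=1$. Item 1 is the $L^p$ Helmholtz decomposition [FM] together with interpolation. Item 2 follows from the estimate $\|v\|_{H^1}\le C\|\operatorname{curl}v\|_2$ for divergence-free fields tangent to the sphere [GR, Ch. I, §3]. Item 4 holds because the norm in question is the distance from $u$ to the gradients.

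For item 3, extend $v$ by zero. The extension is divergence free, so $\Psi_0=\operatorname{curl}(-\Delta)^{-1}v$ has curl equal to $v$. On $B_2\setminus\overline{B_1}$ we can write $\Psi_0=\nabla g$ with $\|g\|_{H^2}\le C\|v\|_2$. Extend $g$ boundedly to $H^2(B_2)$ and put $\Psi=\Psi_0-\nabla g\in H_0^1(B_1)$. Then
$$\|v\|_2^2=\int u\cdot\operatorname{curl}\Psi=\int\omega\cdot\Psi\le C\|\omega\|_{H^{-1}}\|v\|_2 .$$

For item 5 we use Lipschitz truncation [AF]. Let $f=\|u\|_\infty\in(0,\infty)$, let $\mathcal M$ be the maximal operator applied to extensions by zero, and put $G=\{x\in B_1:\mathcal Mv\le f\}$. Then $|B_1\setminus G|\le Cf^{-2}\|v\|_2^2$, and $\mathcal M\nabla\phi\le2f$ on $G$. At Lebesgue points,
$$|\phi(x)-\phi(y)|\le C|x-y|\big(\mathcal M\nabla\phi(x)+\mathcal M\nabla\phi(y)\big).$$
Hence $\phi$ agrees a.e. on $G$ with a $Cf$-Lipschitz function $\tilde\phi$. The field $w=u-\nabla\tilde\phi$ satisfies $|w|\le Cf$ and equals $v$ a.e. on $G$. Therefore $\|w\|_3^3\le Cf\|v\|_2^2$. Since $v=P_1w$, item 1 finishes the proof. ∎

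For a solution $u$ we write
$$v_R=P_Ru,\qquad e(R,t)=\|v_R(t)\|_{L^2(B_R)}^2,\qquad E(R)=\operatorname*{ess\,sup}_{-R^2<t<0}e(R,t)+\iint_{Q_R}|\omega|^2 .$$
Both $e$ and $E$ are nondecreasing in $R$. By Lemma 3(2) and Hölder's inequality,
$$\iint_{Q_R}|v_R|^3\le CR^{1/2}E(R)^{3/2}.\tag{2.3}$$

## 3. An energy inequality modulo gradients

**Lemma 4.** Let $u$ be dissipative in $Q_2$, let $1\le\rho<R\le2$, and put $\delta=R-\rho$. Let $\mathsf m(t)$ be the supremum of the averages of $|u(t)|$ over balls of radius $\delta/4$ contained in $B_R$. There is a function $\mathcal E=\mathcal E_{\rho,R}$ on $(-4,0)$ such that
$$c\,e(\rho,t)\le\mathcal E(t)\le C\,e(R,t)\tag{3.1}$$
and, in the sense of distributions,
$$\mathcal E'+\int_{B_\rho}|\omega|^2\le\frac C\delta\|v_R\|_3^3+C\Big(\frac{\mathsf m}\delta+\frac1{\delta^2}\Big)\|v_R\|_2^2 .\tag{3.2}$$
The constants $c,C>0$ are absolute.

*Proof.* Let $\varphi(x)=\Phi((|x|-\rho)/\delta)$, where $\Phi$ is a fixed smooth cut-off equal to $1$ on $(-\infty,0]$ and to $0$ on $[1/2,\infty)$. Then $\varphi$ is supported in $K=\overline{B_{\rho+\delta/2}}$. Write $v=v_R$ and $h=u-v$.

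**Step 1: the functional.** For a field $w$, let $A=A[w]$ solve
$$-\Delta A=\varphi\operatorname{curl}w\ \text{ in }B_R,\qquad A=0\ \text{ on }\partial B_R .$$
Integration along radii gives
$$\|\Psi\|_{L^p(B_R\setminus B_\rho)}\le C\delta\|\nabla\Psi\|_p\qquad\text{for }\Psi\in W_0^{1,p}(B_R).\tag{3.3}$$
So multiplication by $\varphi$ is bounded on $W^{1,p}_0(B_R)$, uniformly in $\delta$. By duality and the standard estimates for the Dirichlet problem,
$$\|\nabla A\|_p\le C\|w\|_{L^p(K)}\quad(p=2,3),\qquad\|\nabla^2A\|_2\le C\|\varphi\operatorname{curl}w\|_2 .\tag{3.4}$$
Define
$$\mathcal E=\|\nabla A[v]\|_2^2=\|\varphi\omega\|^2_{H^{-1}(B_R)} .$$
The upper bound in (3.1) follows from (3.4). The lower bound follows from $\|\omega\|_{H^{-1}(B_\rho)}\le\|\varphi\omega\|_{H^{-1}(B_R)}$ and Lemma 3(3).

**Step 2: the test field.** Let $\lambda<\delta/4$ and $w=v^\lambda$. Since $h$ is harmonic, $u^\lambda=w+h$ near $K$. Put
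$$A=A[w],\qquad\zeta=\operatorname{curl}(\varphi A),\qquad z=\zeta-\varphi^2w,\qquad F=2\nabla\varphi\cdot\nabla A+A\,\Delta\varphi .$$
Then $\Delta(\varphi A)=-\varphi^2\omega^\lambda+F$. Taking the curl gives
$$-\Delta z=\nabla(w\cdot\nabla\varphi^2)-\operatorname{curl}\big(F+\nabla\varphi^2\times w\big).$$
The field $z$ is supported in $K$. The Calderón–Zygmund inequality, (3.3) and (3.4) therefore give
$$\|\nabla z\|_p\le C\delta^{-1}\|v\|_p\qquad(p=2,3).\tag{3.5}$$
By (2.1), the function $\mathcal E_\lambda=\|\nabla A\|_2^2$ is Lipschitz in time, and
$$\tfrac12\mathcal E_\lambda'=\int\partial_t\omega^\lambda\cdot\varphi A=-\|\varphi\omega^\lambda\|_2^2+\int w\cdot\operatorname{curl}F+\int(u\otimes u)^\lambda:\nabla\zeta .\tag{3.6}$$
By (3.3) and (3.4), $\|\operatorname{curl}F\|_2\le C\delta^{-1}\|\varphi\omega^\lambda\|_2+C\delta^{-2}\|v\|_2$. So the first two terms on the right of (3.6) add up to at most
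$$-\tfrac12\|\varphi\omega^\lambda\|_2^2+C\delta^{-2}\|v\|_2^2 .$$

**Step 3: the nonlinear term.** Write
$$(u\otimes u)^\lambda=h\otimes h+S+\tau^\lambda,\qquad S=w\otimes w+w\otimes h+h\otimes w .$$
The term $h\otimes h$ contributes nothing, because $\operatorname{div}(h\otimes h)=\nabla|h|^2/2$ and $\operatorname{div}\zeta=0$.

Since $\operatorname{div}S=u^\lambda\cdot\nabla w+w\cdot\nabla h$,
$$\int S:\nabla\zeta=\int S:\nabla z+\frac12\int|w|^2u^\lambda\cdot\nabla\varphi^2-\int\varphi^2(w\cdot\nabla h)\cdot w .$$
Let $\bar v(x)$ be the average of $|v|$ over $B_{\delta/4}(x)$. Then $\|\bar v\|_{L^3(K)}\le\|v\|_3$, and harmonicity gives $|h|+\delta|\nabla h|\le C(\mathsf m+\bar v)$ on $K$. By (3.5),
$$\Big|\int S:\nabla\zeta\Big|\le C\int_K(|w|+\bar v+\mathsf m)\,|w|\,\big(|\nabla z|+\delta^{-1}|w|\big)\le\frac C\delta\big(\|v\|_3^3+\mathsf m\|v\|_2^2\big).$$

Finally,
$$\int\tau^\lambda:\nabla\zeta=\int\varphi^2\tau^\lambda:\nabla u^\lambda+\int\tau^\lambda:\big(\nabla z+w\otimes\nabla\varphi^2-\varphi^2\nabla h\big).$$
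The last bracket is bounded in $L^3((-4,0)\times K)$ uniformly in $\lambda$, while $\tau^\lambda\to0$ in $L^{3/2}$ there.

Multiply (3.6) by a nonnegative test function of time, integrate, and let $\lambda\to0$. Using (2.2) we obtain (3.2). ∎

Applying a time cut-off between $-R^2$ and $-\rho^2$ in (3.2) gives
$$E(\rho)\le\frac C\delta\iint_{Q_R}|v_R|^3+\frac C{\delta^4}\int_{-R^2}^0\big(1+\|u(t)\|_{L^1(B_R)}\big)\,e(R,t)\,dt .\tag{3.7}$$

## 4. The energy bound on the critical line

**Proposition 5.** Under (a), (b) or (c), with $\varepsilon$ small enough, $E(1)\le CN^2$.

We may assume $0<N\le1$.

### 4.1. Case (a)

Let $f(t)=\|u(t)\|_{L^\infty(B_2)}$, so that $\int f=N\le\varepsilon$. Fix a smooth $\chi(t)\in[0,1]$ which vanishes near $t=-4$ and equals $1$ on $[-1,0]$.

In (3.2) use Lemma 3(5), $\mathsf m\le f$ and $e\le Cf^2$. With $e=e(\rho+\delta,t)$ we get
$$(\chi^2\mathcal E_{\rho,\rho+\delta})'+\chi^2\int_{B_1}|\omega|^2\le Cf\Big(\frac{\chi^2e}\delta+\frac{\chi e^{1/2}}{\delta^2}\Big)\le Cf\Big(\frac\varepsilon N\frac{\chi^2e}{\delta}+\frac N{\varepsilon\delta^3}\Big).\tag{4.1}$$
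The last step uses Young's inequality and $1\le\varepsilon/N$.

We average (4.1) over both the position and the width of the cut-off. Put
$$R(t)=2-\frac1{2N}\int_{-4}^tf\ \in[\tfrac32,2],\qquad W=\delta^3\big(R(t)-\rho-2\delta\big)_+\quad(\rho\ge1,\ \delta>0),$$
and
$$\mathcal F(t)=\chi^2\iint\mathcal E_{\rho,\rho+\delta}\,W\,d\rho\,d\delta,\qquad\mathcal G(t)=\chi^2\int_1^{R(t)}e(s,t)\,(R(t)-s)^4\,ds .$$
We may multiply (4.1) by $W$, since $W$ is absolutely continuous in $t$, $\mathcal E$ is bounded, and the other terms are integrable in time.

By (3.1), the term containing $\partial_tW$ satisfies
$$\chi^2\iint\mathcal E_{\rho,\rho+\delta}\,\partial_tW\,d\rho\,d\delta\le-\frac{cf\chi^2}{2N}\int_1^{R}e(\rho,t)\int_0^{(R-\rho)/2}\delta^3\,d\delta\,d\rho=-\frac{cf}{128N}\,\mathcal G .$$
Substituting $s=\rho+\delta$, we also have
$$\chi^2\iint\frac{e(\rho+\delta,t)}\delta\,W\,d\rho\,d\delta\le\chi^2\int_1^Re(s,t)\int_0^{R-s}\delta^2(R-s-\delta)\,d\delta\,ds=\frac{\mathcal G}{12}.$$
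Moreover $\iint W\ge c'>0$ and $\iint\delta^{-3}W\le C$. Hence
$$\mathcal F'+c'\chi^2\int_{B_1}|\omega|^2\le\Big(C\varepsilon-\frac c{128}\Big)\frac fN\,\mathcal G+\frac{CNf}\varepsilon .$$
Fix $\varepsilon$ so that the bracket is negative, and integrate in time. For $t>-1$ we have $\mathcal F(t)\ge cc'e(1,t)$. This gives $E(1)\le CN^2$. ∎

### 4.2. An iteration with variable steps

**Lemma 6.** Let $E:[1,3/2]\to[0,M]$ be nondecreasing, let $M,B,q>0$, and let $\Theta\ge0$ be a function on $(0,\infty)$. Suppose that
$$E(\rho)\le\Big(\frac14+\frac{\Theta(y)}{R-\rho}\Big)y+\frac B{(R-\rho)^q}$$
whenever $1\le\rho<R\le3/2$, $y>0$ and $E(R)\le y$. If
$$\Sigma:=\sum_{k\in\mathbb Z,\ 2^k\le2M}\Theta(2^k)\le\frac1{32},$$
then $E(1)\le C_qB$.

*Proof.* Put $\delta_k=8\Theta(2^k)+(8B2^{-k})^{1/q}$. If $E(R)\le2^k$ and $R-\delta_k\ge1$, the hypothesis gives $E(R-\delta_k)\le2^{k-1}$.

Let $k_0$ be the least integer with $\sum_{k>k_0}(8B2^{-k})^{1/q}\le1/4$. Then $2^{k_0}\le C_qB$. Let $k_1$ be the least integer with $2^{k_1}\ge M$. If $k_1\le k_0$ we are done.

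Otherwise, start at $R=3/2$ and apply the step for $k=k_1,k_1-1,\dots,k_0+1$. The radius decreases by at most $8\Sigma+1/4\le1/2$. Hence $E(1)\le2^{k_0}$. ∎

### 4.3. Cases (b) and (c)

Let $f(t)=\|u(t)\|_{L^{m,\infty}(B_2)}$, so that $\|f\|_{L^r}\le CN$. By (3.7) with radii $3/2$ and $2$,
$$E(3/2)\le M:=C(2+\|u\|_{L^3(Q_2)})^3,$$
and we may assume $M\ge2$. Fix $1\le\rho<R\le3/2$ and $y>0$ with $y\ge E(R)$. Write $v=v_R$.

**The quadratic term in (3.7).** Since $m\ge3/2$, Lemma 3 gives
$$e(R,t)\le\|v\|_{6/5}\|v\|_6\le Cf\|\omega\|_{L^2(B_R)} .$$
As $r>1$, we can choose $\kappa\in(0,1)$ with $(1+\kappa)/r+\kappa/2\le1$. Then
$$\int_{-R^2}^0(1+f)\,e(R,t)\,dt\le Cy^{1-\kappa}\int_{-R^2}^0(f^\kappa+f^{1+\kappa})\|\omega\|^\kappa_{L^2(B_R)}\,dt\le CN^\kappa y^{1-\kappa/2}.$$
By Young's inequality, (3.7) becomes
$$E(\rho)\le\frac y4+\frac C\delta\iint_{Q_R}|v|^3+\frac{CN^2}{\delta^{8/\kappa}} .\tag{4.2}$$

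**The cubic term for $r<\infty$.** Let $f^*$ be the decreasing rearrangement of $f$. Up to a null set, partition $(-4,0)$ into sets $I_j$, $j\ge-1$, with $|I_j|=2^{-j}$ and $f\le f^*(2^{-j})$ on $I_j$. Put $\mu_j=2^{-j/r}f^*(2^{-j})$. Then
$$\sum_j\mu_j\le C\|f\|_{L^{r,1}},\qquad\Big(\sum_j\mu_j^r\Big)^{1/r}\le C\|f\|_{L^r}.$$
Indices with $\mu_j=0$ contribute nothing below and are omitted.

For $s$ near $1$, define
$$\beta=\tfrac34(1-s)+s\big(1-\tfrac1r\big),\qquad\alpha=\tfrac{3-s}2-\beta .$$
At $s=1$ we have $\alpha=1/r$ and $\beta=1-1/r$. So we can fix $\sigma\in(0,1)$ such that $\alpha,\beta\in(0,1)$ for both $s=1+\sigma$ and $s=1-\sigma$.

These exponents satisfy $s+2\alpha+2\beta=3$ and $s/m+\alpha+\beta/3=1$. Define $p\in(2,6)$ by $(3-s)/p=\alpha+\beta/3$. Hölder's inequality in Lorentz spaces and real interpolation between $L^2$ and $L^6$ give
$$\|v\|_3^3\le C\|v\|_{L^{m,\infty}}^s\|v\|_{L^{p,3-s}}^{3-s}\le Cf^s\|v\|_2^{2\alpha}\|v\|_6^{2\beta}.$$
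Integrate over $I_j\cap(-R^2,0)$, using Lemma 3(2) and $1-\beta=(1-s)/4+s/r$:
$$\int_{I_j\cap(-R^2,0)}\|v\|_3^3\,dt\le Cf^*(2^{-j})^s\,2^{-j(1-\beta)}y^{\alpha+\beta}=C\mu_j\,y\Big(\frac y{Y_j}\Big)^{\frac{1-s}2},\qquad Y_j:=\mu_j^22^{j/2}.$$
For each $j$ take the better of the two values of $s$. Then (4.2) gives the recursive inequality of Lemma 6, with $B=CN^2$, $q=8/\kappa$ and
$$\Theta(y)=C\sum_j\mu_j\min\Big(\frac y{Y_j},\frac{Y_j}y\Big)^{\sigma/2}.$$
This function does not depend on $\rho$ or $R$. Summing geometric series gives
$$\Sigma\le C\sum_j\mu_j\min(1,M/Y_j)^{\sigma/2}.$$

In case (b) it follows that $\Sigma\le CN\le C\varepsilon$. In case (c), split the sum at $J=\lceil2\log_2M\rceil$:
$$\Sigma\le C\sum_{j\le J}\mu_j+C\sum_{j>J}\mu_j^{1-\sigma}(M2^{-j/2})^{\sigma/2}\le CNJ^{1-1/r}+CN^{1-\sigma}\le C\varepsilon^{1-\sigma}.$$

**The cubic term for $r=\infty$.** This occurs only in (c), with $m=3/2$. By $\|v\|_3^3\le\|v\|_{3/2}\|v\|_6^2$ and (2.3), we may take $\Theta(y)=C\min(N,y^{1/2})$. Then
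$$\Sigma\le CN\log M+CN^{1/2}\le C\varepsilon^{1/2}.$$

In every case $\Sigma\le1/32$ for small $\varepsilon$, and Lemma 6 proves Proposition 5. ∎

## 5. From small energy to regularity

The harmonic part of $u$ is now known to be small only in $L^1$ in time, so the pressure-free criteria quoted in Section 1 do not suffice. We prove one that does.

Put $a(\rho)=(E(\rho)/\rho)^{1/2}$. This quantity is scale invariant.

**Proposition 7.** There is $\varepsilon_0>0$ such that every dissipative solution in $Q_1$ with $a(1)+\|u\|_{L^1(Q_1)}\le\varepsilon_0$ satisfies
$$\|\nabla^k\omega\|_{L^\infty(Q_{1/16})}\le C_k\,a(1)\qquad\text{for all }k\ge0 .$$

*Proof.* **Step 1: decay over one scale.** We claim that there are $\theta\in(0,1/8]$ and $\varepsilon_1>0$ such that
$$a(1)+\|u\|_{L^1(Q_1)}\le\varepsilon_1\quad\Longrightarrow\quad a(\theta)\le\theta^{3/2}a(1).\tag{5.1}$$

Fix $\theta$ and suppose that no $\varepsilon_1$ works. Then there are solutions $u_n$ violating the conclusion, with $0<\epsilon_n:=a_n(1)\to0$ and $\|u_n\|_{L^1}\to0$. Write $u_n=v_n+h_n$ with $v_n=P_1u_n$. By harmonicity, $h_n\to0$ in $L^1_tL^\infty_x(Q_{1/2})$.

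The fields $\Omega_n=\omega_n/\epsilon_n$ have norm at most $1$ in $L^2(Q_1)$ and satisfy
$$(\partial_t-\Delta)\Omega_n=-\operatorname{curl}\operatorname{div}S_n,\qquad S_n=\epsilon_n^{-1}(v_n\otimes v_n+v_n\otimes h_n+h_n\otimes v_n).$$
Since $\|v_n\|_{L^\infty_tL^2_x}\le\epsilon_n$, we have $S_n\to0$ in $L^1(Q_{1/2})$. In particular $\partial_t\Omega_n$ is bounded in $L^1_tH^{-4}_x(Q_{1/2})$.

By the Aubin–Lions–Simon lemma [Si], a subsequence converges strongly in $L^2_tH^{-1}_x(Q_{1/2})$ to some $\Omega$. The limit solves the heat equation and has $L^2$ norm at most $1$. Hence $|\Omega|\le C$ on $Q_{1/4}$.

Rescale (3.7) to the radii $\theta$ and $2\theta$. By (2.3), the cubic term is at most $C_\theta\epsilon_n^3$. The term containing $\|u_n(t)\|_{L^1}$ is at most $C_\theta\epsilon_n^2\|u_n\|_{L^1(Q_1)}$. For the remaining term use Lemma 3(3). We obtain
$$\limsup_n\frac{a_n(\theta)^2}{\epsilon_n^2}\le C\theta^{-3}\int_{-4\theta^2}^0\|\Omega\|^2_{H^{-1}(B_{2\theta})}\,dt\le C_*\theta^4,$$
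with $C_*$ absolute. This is a contradiction if $C_*\theta<1$, which proves (5.1). We fix such a $\theta$.

**Step 2: boundedness.** Write $a=a(1)$, $v=P_1u$, $h=u-v$ and $g(t)=\|u(t)\|_{L^1(B_1)}+a$. Then
$$\|h(t)\|_{C^k(B_{7/8})}\le C_kg(t),\qquad\int_{-1}^0g\le\varepsilon_0 .$$
Also $g\in L^\infty$, although we have no uniform bound on that norm.

Fix $(t_0,x_0)\in Q_{1/4}$ and $n\in\mathbb N$, and put $\rho_k=\theta^k/2$. For small $\varepsilon_0$ there is a smooth curve $X:[t_0-\frac14,t_0]\to B_{3/8}$ with
$$X(t_0)=x_0,\qquad\int|\dot X-h(t,X)|\,dt\le\varepsilon_0\rho_n .$$
To construct it, solve $\dot Y=h(t,Y)$ with $Y(t_0)=x_0$, and approximate $\dot Y$ in $L^1$ by smooth functions.

On $Q_{1/2}$ define
$$\tilde u(t,y)=u(t_0+t,X(t_0+t)+y)-\dot X(t_0+t),\qquad\tilde v(t,y)=v(t_0+t,X(t_0+t)+y).$$
Then $\tilde u$ is dissipative. The difference $\tilde u-\tilde v$ is a harmonic gradient, bounded by $Cg|y|+|\dot X-h(\cdot,X)|$.

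Let $a_k$ be the quantity $a(\rho_k)$ for $\tilde u$, and let
$$b_k=\operatorname*{ess\,sup}_{-\rho_k^2<t<0}\frac1{|B_{\rho_k}|}\int_{B_{\rho_k}}|\tilde v| .$$
We have $a_0+b_0\le Ca$. For $k\le n$,
$$\rho_k^{-4}\|\tilde u\|_{L^1(Q_{\rho_k})}\le C(b_k+\varepsilon_0).\tag{5.2}$$
The field $\tilde v-P_{\rho_k}\tilde u$ is harmonic in $B_{\rho_k}$. Its modulus is therefore subharmonic, and the averages of the modulus over concentric balls increase with the radius. This gives
$$b_{k+1}\le b_k+C\rho_k^{-1}a_k .\tag{5.3}$$

Suppose that $a_i\le\theta^{3i/2}a_0$ for all $i\le k$, where $k\le n$. Then (5.3) gives
$$b_k\le b_0+Ca_0\sum_{i\ge0}\theta^{i/2}\le Ca,$$
with $C$ independent of $k$ and $n$. If $\varepsilon_0$ is small, (5.2) lets us apply (5.1) at scale $\rho_k$, which gives $a_{k+1}\le\theta^{3/2}a_k$. By induction, $b_n\le Ca$.

Since $X$ is continuous, the average of $|v(t)|$ over $B_{\rho_n/2}(x_0)$ is at most $Ca$ for a.e. $t$ in a left neighbourhood of $t_0$. As $t_0$ is arbitrary, Lebesgue differentiation in time gives this bound for a.e. $t\in(-1/16,0)$. Now let $x_0$ range over a countable dense set and let $n\to\infty$. We conclude that
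$$\|v\|_{L^\infty(Q_{1/4})}\le Ca .\tag{5.4}$$

**Step 3: derivatives.** By (5.4) and $g\in L^\infty$, the solution $u$ is bounded in $Q_{1/4}$. By Serrin's theorem [Se], all its spatial derivatives are locally bounded there. This justifies the following estimates for the equation
$$\partial_t\omega+h\cdot\nabla\omega-\Delta\omega=\omega\cdot\nabla h-\operatorname{curl}\operatorname{div}(v\otimes v).$$

Let $d(t)=\int_{-1}^t\|h\|_{L^\infty(B_{1/4})}$, which is at most $1/32$ for small $\varepsilon_0$. For $1/8\le s<1/4$ put
$$D_s=\{(t,x):-s^2<t<0,\ |x|+d(t)<s\}.$$
These sets contain $Q_{1/16}$. Their time slices $D_s(t)$ are balls with radii between $1/16$ and $1/4$.

Assume that $\|\omega\|_{L^2_tH^k_x(D_s)}\le C_{k,s}a$ for every such $s$. This is true for $k=0$. Fix $s<s'<1/4$. Interior estimates for $-\Delta v=\operatorname{curl}\omega$ give $\|v\|_{L^2_tH^{k+1}_x(D_{s'})}\le Ca$. By (5.4) and the product estimate $\|v\otimes v\|_{H^{k+1}}\le C\|v\|_\infty\|v\|_{H^{k+1}}$, the same bound holds for $v\otimes v$.

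Take $\psi=\chi(t)\Phi(|x|+d(t))$ equal to $1$ on $D_s$ and vanishing outside $D_{s'}$, with $\chi,\Phi\ge0$ smooth and $\Phi$ nonincreasing. The choice of $d$ gives $(\partial_t+h\cdot\nabla)\psi^2\le C$. Hence $y(t)=\sum_{|\gamma|\le k}\|\psi\partial^\gamma\omega\|_2^2$ satisfies
$$y'+\sum_{|\gamma|\le k}\|\psi\nabla\partial^\gamma\omega\|_2^2\le Cgy+C\|\omega\|^2_{H^k(D_{s'}(t))}+C\|v\otimes v\|^2_{H^{k+1}(D_{s'}(t))}.$$
Gronwall's inequality gives
$$\|\omega\|_{L^\infty_tH^k_x(D_s)}+\|\omega\|_{L^2_tH^{k+1}_x(D_s)}\le Ca .$$
Induction on $k$ and Sobolev embedding finish the proof. ∎

### Proof of Theorem 1

Case (d) reduces to (a) if $m=\infty$. If $m<\infty$, define $r_0\in(1,r)$ by $2/r_0+3/m=2$. Since $L^r(-4,0)\subset L^{r_0,1}(-4,0)$, case (d) then reduces to (b).

For $(t_0,x_0)\in\overline{Q_{3/2}}$, the solution $\frac14u(t_0+t/16,x_0+x/4)$ is defined on $Q_2$. It satisfies the same hypothesis as $u$, up to a constant factor, and its $L^1$ norm is at most $CN$. Propositions 5 and 7 apply to it, and (1.1) follows.

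For (1.2) we use Kwon's decomposition. Take $\eta\in C_c^\infty(B_{3/2})$ with $\eta=1$ on $B_{5/4}$, and put $v=\operatorname{curl}(-\Delta)^{-1}(\eta\omega)$. On $B_{5/4}$,
$$h=u-v=\nabla\Delta^{-1}(u\cdot\nabla\eta)-\operatorname{curl}\Delta^{-1}(\nabla\eta\times u).$$
This field is harmonic and satisfies the first bound in (1.2). The second bound follows from (1.1).

Elliptic estimates and (1.1) give $|\nabla^ku|\le C_k(N+\|u(t)\|_{L^1(B_2)})$ on the support of $\eta$. Inserting this in $\partial_t\omega=\Delta\omega-u\cdot\nabla\omega+\omega\cdot\nabla u$ gives the third bound.

Finally, $\|u\|_{L^r_tL^1_x}\le CN$, so $|v(t,x)-v(s,x)|\le CN|t-s|^{1-1/r}$. This gives the Hölder estimate. ∎

## 6. Proof of Theorem 2

We show that a vortex ring with viscosity $\nu$ travels a distance of order $1/\nu$ before it decays. After rescaling, it becomes a small fast ring that enters $B_2$ from outside and reaches the origin.

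Put $\varrho=(x_1^2+x_2^2)^{1/2}$. Fix a nonzero radial function $\xi_0\in C_c^\infty(B_1)$ with $0\le\xi_0\le1$, and let
$$\Omega_0=\xi_0\,(-x_2,x_1,0),\qquad U_0=\operatorname{curl}(-\Delta)^{-1}\Omega_0 .$$
Let $(U,P)$ solve the Navier–Stokes equations in $\mathbb R^3$ with viscosity $\nu\in(0,1)$ and datum $U_0$.

We use the classical theory of axisymmetric flows without swirl, due to Ladyzhenskaya and to Ukhovskii and Yudovich; see [LMNP, GS]. The solution is global and smooth, and satisfies the energy equality. Its vorticity is $\Omega=\xi\,(-x_2,x_1,0)$, where
$$\partial_t\xi+U\cdot\nabla\xi=\nu\Big(\Delta+\frac2\varrho\partial_\varrho\Big)\xi,\tag{6.1}$$
$$0\le\xi\le1,\qquad\int\xi\,dx\le\int\xi_0\,dx,\qquad\int\varrho^2\xi\,dx=I:=\int\varrho^2\xi_0\,dx .\tag{6.2}$$
All constants below are independent of $\nu$.

**Step 1: uniform bounds.** We claim that
$$\|U(t)\|_{L^p(\mathbb R^3)}\le C_p\qquad(1<p\le\infty).\tag{6.3}$$
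The field $U$ is a superposition of the velocity fields of circular filaments of unit circulation, with weight $\varrho\xi\,d\varrho\,dx_3$. The field of one filament is bounded by $C/\mathrm{dist}$, where dist is the distance to the circle, and it decays like $|x|^{-3}$. By scaling, a filament of radius $\varrho$ has $L^p$ norm $c_p\varrho^{3/p-1}<\infty$ for $1<p<2$. Minkowski's inequality and (6.2) give (6.3) for these $p$.

Next, (6.2) shows that $\varrho\xi$ is bounded in $L^1\cap L^3(d\varrho\,dx_3)$. In the half-plane, $1/\mathrm{dist}$ belongs to $L^\infty+L^{3/2}$. This gives (6.3) for $p=\infty$, and interpolation gives the remaining $p$.

**Step 2: a barrier.** If $L\ge1$ and $|U|\le V$ on $[0,T]\times\{|x|\ge L\}$, then
$$\xi(t,x)\le\exp\big(L+(V+\nu)t-|x|\big)\qquad(0\le t\le T).\tag{6.4}$$
Indeed, $\Delta+2\varrho^{-1}\partial_\varrho$ is the Laplacian on $\mathbb R^4\times\mathbb R$, acting on functions radial in the first factor. The right side of (6.4) is a supersolution of (6.1) on $\{|x|>L\}$. It dominates $\xi$ for $|x|\le L$ and at $t=0$. The maximum principle for bounded solutions gives (6.4).

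In particular, by (6.3), $\xi$ decays exponentially in space on bounded time intervals.

**Step 3: the centroid moves.** Let
$$Z(t)=\int x_3\varrho^2\xi\,dx=\int\Omega\cdot\Psi\,dx,\qquad\Psi=x_3(-x_2,x_1,0).$$
Then $Z(0)=0$, $\Delta\Psi=0$ and $\operatorname{curl}\Psi=(-x_1,-x_2,2x_3)$.

Test the vorticity equation with $\Psi$ multiplied by a cut-off at radius tending to infinity. The second derivatives of these test fields are uniformly bounded, so dominated convergence gives
$$Z'=\int(2U_3^2-U_1^2-U_2^2)=2\|U\|_2^2-3\|(U_1,U_2)\|_2^2 .$$

Let $A=(-\Delta)^{-1}\Omega$. Since $A_3=0$, we have $\|(U_1,U_2)\|_2=\|\partial_3A\|_2$. The Fourier multipliers $|k|^{-2}$ and $k_3^2|k|^{-4}$ have kernels $\frac1{4\pi|x|}$ and $\frac1{8\pi}\big(\frac1{|x|}-\frac{x_3^2}{|x|^3}\big)$. Therefore
$$\|(U_1,U_2)\|_2^2=\frac12\|U\|_2^2-\frac1{8\pi}\iint\frac{(x_3-y_3)^2}{|x-y|^3}\,\Omega(x)\cdot\Omega(y)\,dx\,dy .$$

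The last integral is nonnegative. To see this, let $\vartheta$ be the difference of the azimuthal angles of $x$ and $y$. Since $\xi\ge0$, we have $\Omega(x)\cdot\Omega(y)=|\Omega(x)||\Omega(y)|\cos\vartheta$. The kernel is a nondecreasing function of $\cos\vartheta$, so the contributions of $\vartheta$ and $\pi-\vartheta$ have a nonnegative sum. We conclude that
$$Z'\ge\tfrac12\|U\|_2^2 .$$

By (6.2), $\frac d{dt}\|U\|_2^2=-2\nu\int\varrho^2\xi^2\ge-2\nu I$. Set
$$V=\frac{\|U_0\|_2^2}{16I},\qquad T=\frac{4V}\nu .$$
Then $\|U\|_2^2\ge\frac12\|U_0\|_2^2$ on $[0,T]$, and so
$$Z(T)\ge4VTI .\tag{6.5}$$

**Step 4: the velocity does not stay small far away.** Suppose that $|U|\le V$ on $[0,T]\times\{|x|\ge VT\}$. For small $\nu$, (6.4) with $L=VT$ gives
$$Z(T)\le3VTI+\int_{|x|>3VT}|x|^3\exp(2VT+4V-|x|)\,dx .$$
The integral tends to $0$ as $\nu\to0$, which contradicts (6.5). So for every small $\nu$ there are $t_*\in[0,T]$ and $x_*$ with
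$$|x_*|\ge VT,\qquad|U(t_*,x_*)|>V .$$

**Step 5: extension to negative times.** Put $\ell=VT/4=V^2/\nu$ and $B^*=B_{2\ell}(x_*)$. Then $B^*\subset\{|x|\ge2\ell\}$.

For small $\nu$, we have $U_0=\nabla\phi_0$ on $B^*$ with $\phi_0$ harmonic. Since $\int\Omega_0=0$, we have $|U_0|\le C\ell^{-3}$ there, and we can normalise $\phi_0$ so that $|\phi_0|\le C\ell^{-2}$.

For $t<0$, extend $(U,P)$ on $B^*$ by the potential flow
$$U=\chi(t)\nabla\phi_0,\qquad P=-\chi'\phi_0-\tfrac12\chi^2|\nabla\phi_0|^2,\qquad\chi(t)=(1+t)_+ .$$
On $(-\infty,t_*]\times\overline{B^*}$ the velocity is Lipschitz, all spatial derivatives of $U$ and $P$ are bounded, and the equations hold almost everywhere. Hence the local energy equality holds.

**Step 6: rescaling.** On $Q_2$ define
$$u(t,x)=\frac\ell\nu\,U\Big(t_*+\frac{\ell^2}\nu t,\ x_*+\ell x\Big),\qquad p(t,x)=\frac{\ell^2}{\nu^2}\,P\Big(t_*+\frac{\ell^2}\nu t,\ x_*+\ell x\Big).$$
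This is a suitable weak solution with viscosity $1$, and $|u(0,0)|\ge V^3\nu^{-2}$. It vanishes outside a time interval of length at most $(T+1)\nu/\ell^2\le C\nu^2$. By (6.3), for $m>1$,
$$\|u\|_{L^r_tL^m_x(Q_2)}\le C_m\,\nu^{\frac2r+\frac3m-2}.$$
This tends to $0$ when $2/r+3/m>2$. The case $m=1$ follows from $m=6/5$ by Hölder's inequality.

For $t\ge0$ we have $\|P(t)\|_{6/5}\le C\|U(t)\|_{12/5}^2\le C$, so $\|P(t)\|_{L^1(B^*)}\le C\ell^{1/2}$. For $-1<t<0$ we have $\|P(t)\|_{L^1(B^*)}\le C\ell$. Thus
$$\|p\|_{L^1(Q_2)}\le\frac C{\nu\ell^3}\big(T\ell^{1/2}+\ell\big)\le C\nu^{1/2}.$$

Finally, let $h$ be any spatially harmonic field. The mean value property and interior estimates for $-\Delta u=\operatorname{curl}\omega$ give
$$|u(t,0)|\le C\min\big(\|(u-h)(t)\|_{L^\infty(B_{1/2})},\ \|\omega(t)\|_{L^\infty(B_{1/2})}\big)+C\|u(t)\|_{L^1(B_{1/2})}.$$
The last term tends to $0$ uniformly in $t$, by the case $(r,m)=(\infty,1)$. Since $u$ is continuous at $(0,0)$, letting $\nu=\nu_n\to0$ proves Theorem 2. ∎
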